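\documentclass[a4paper,notitlepage,11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[lmargin=2.5cm, rmargin=2.5cm,bottom=2.5cm,top=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\ints}{{\mathbb Z}}
\newcommand{\pl}[1]{|#1|_{\rm pal}}

\title{On palindromic length and periodicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{palindromic length} of a finite word is the smallest number of palindromes needed to write it as a product. Frid, Puzynina and Zamboni proved that this number is unbounded on the factors of every infinite word satisfying their $(k,l)$-condition, and Rukavicka later proved the same for every word which is not ultimately periodic. Both proofs combine counting with a detailed analysis of repetitions. We give a short self-contained proof of the general statement, and hence of both theorems, which needs neither.
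\end{abstract}

\section{Introduction}

Throughout this note, $A$ is a finite alphabet. The \emph{mirror image} of a word $u=a_1\cdots a_n$ over $A$ is $\tilde u=a_n\cdots a_1$, and $u$ is a \emph{palindrome} if $u=\tilde u$; the empty word is one. An infinite word is \emph{aperiodic} if it is not of the form $uvvv\cdots$, and \emph{recurrent} if each of its factors occurs in it infinitely often.

The \emph{palindromic length} $\pl{u}$ is the smallest $n\geq 0$ for which $u$ is a product of $n$ palindromes. Thus $\pl{0110110}=1$, whereas $001011=(00)(101)(1)$ has palindromic length $3$. Frid, Puzynina and Zamboni \cite{fpz} raised the following problem.

\begin{question}\label{q}
Can the factors of an aperiodic word have bounded palindromic length?
\end{question}

They showed that the answer is negative for $k$-power-free words and, in their main theorem, for all words satisfying the $(k,l)$-condition recalled in Section~\ref{s:fac}. Saarela \cite{saarela} proved that the question does not change if factors are replaced by prefixes. Frid \cite{frid} treated Sturmian words, and Bucci and Richomme \cite{br} treated greedy factorizations. The general case was settled, again in the negative, by Rukavicka \cite{ruk}. In \cite{fpz} and \cite{ruk}, one bounds the number of positions that can be reached with a given number of palindromes. Most of the work is caused by high powers, which are handled by a measure built from runs in \cite{fpz} and by nested periodic structures in \cite{ruk}.

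In Section~\ref{s:fac} we answer Question~\ref{q} for all aperiodic words without looking at their powers. The proof consists of three short lemmas and a passage to the limit. Section~\ref{s:pref} deduces the statement for prefixes, and Section~\ref{s:disc} describes what the method does not give.

The closest argument known to us is that of Maity \cite{maity}, who solved the analogue of Question~\ref{q} for products of squares and letters. The outline followed below appears there: pass to a recurrent suffix, show that each factor is forced by some other factor, and use this to control what follows a long piece of a factorization. In particular, our Lemma~\ref{l:force} is the counterpart of \cite[Lemmas 4.4 and 4.5]{maity}. In that paper, forcing is obtained by counting blocks of return words, and the proof ends with an induction on the number of pieces, in which pairs of factors are repeatedly extended. Besides carrying the outline over to palindromes, we replace the first of these steps by a direct construction and the second by the use of one two-sided word. Lemma~\ref{l:rec} is known \cite{br}, and Lemma~\ref{l:saarela} is due to Saarela \cite{saarela}; we include proofs of both.

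\section{The case of factors}\label{s:fac}

Let $k\geq 2$ and $l\geq 0$. In the terminology of \cite{fpz}, an infinite word satisfies the \emph{$(k,l)$-condition} if it is aperiodic and none of its positions is covered by more than $l$ maximal repetitions of exponent at least $k$. The main theorem of \cite{fpz} says that the factors of such a word have unbounded palindromic length. Since aperiodicity is part of the condition, that theorem is contained in the following one.

\begin{theorem}\label{t:fac}
Let $w=w_0w_1\cdots$ be an aperiodic word over $A$. For every positive integer $P$, some factor $u$ of $w$ satisfies $\pl{u}>P$.
\end{theorem}

The idea is that the letters just after the start of a long palindrome determine the letters just before its end. Starting from a counterexample, we construct a two-sided word which is determined by any one of its tails. This property survives the crossing of a palindrome, so it spreads to all two-sided words built from factors of $w$. For an aperiodic word this is impossible.

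\begin{lemma}\label{l:rec}
If the factors of an infinite word have bounded palindromic length, then it has a recurrent suffix whose set of factors is closed under mirror image.
\end{lemma}
{\sc Proof.} If only finitely many palindromes began at each position, then, by induction on $P$, only finitely many prefixes would be products of at most $P$ palindromes. So some suffix has infinitely many palindromic prefixes. Any factor $u$ of this suffix lies in one of them, say $p$. Then $\tilde u$ also lies in $p$, and $p$ occurs again at the end of each longer palindromic prefix. \hfill $\Box$

\medskip
For the rest of this section, suppose that $w$ is aperiodic and that $\pl{u}\leq P$ for all $u$ in the set $L$ of its factors. Replacing $w$ by a suffix, we may assume by Lemma~\ref{l:rec} that $w$ is recurrent and that $L$ is closed under mirror image. In particular, each word of $L$ can be extended within $L$ on both sides.

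We say that a word $s\in L$ \emph{forces} a word $u$ if every occurrence of $s$ in $w$ is immediately followed by $u$. In this case $su\in L$, and every word of $L$ ending with $s$ also forces $u$.

\begin{example}
{\rm The same definition makes sense in any infinite word. In the Fibonacci word $0100101001001\cdots$, which contains neither $000$ nor $11$, the factor $00$ forces $10$, while the factor $0$ forces no letter.}
\end{example}

\begin{lemma}\label{l:force}
If $vu\in L$, then some word of $L$ ending with $v$ forces $u$.
\end{lemma}
{\sc Proof.} First let $u=a$ be a letter, and suppose that no word of $L$ ending with $v$ forces $a$. Then every $s\in L$ has an extension $sb\in L$ by one letter which does not end with $va$: if $s$ ends with $v$, we can take $b\neq a$, and otherwise any extension will do. On the other hand, by recurrence, every $s\in L$ is a proper prefix of a word of $L$ ending with $va$.

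We use these two facts to build an infinite word $w'$ in stages, always staying in $L$. At stage $n=1,2,\ldots$, we append $n$ letters without creating an occurrence of $va$, and then go on until exactly one new occurrence of $va$ is completed. The word $w'$ contains infinitely many occurrences of $va$, and the distances between consecutive ones tend to infinity. A factor containing two of them can therefore occur only finitely often, so no suffix of $w'$ is recurrent. But all factors of $w'$ belong to $L$, and this contradicts Lemma~\ref{l:rec}.

The general case follows by induction on the length of $u$, the empty word being trivial. Write $u=au'$ with $a\in A$. By the induction hypothesis, $u'$ is forced by a word $sa\in L$, where $s$ ends with $v$. By the case of one letter, $a$ is forced by a word $ts\in L$. Then $tsa$ belongs to $L$ and forces $u'$, so $ts$ forces $au'$. \hfill $\Box$

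\medskip
Let $X$ be the set of two-sided words $x=(x_m)_{m\in\ints}$ all of whose finite factors belong to $L$. As $A$ is finite, $X$ is compact for letterwise convergence. It is invariant under shifts and under the mirror map $x\mapsto\tilde x$, where $\tilde x_m=x_{-1-m}$. Call $x\in X$ \emph{rigid} if no other word of $X$ agrees with $x$ on a half-line $(-\infty,i]$ or $[i,+\infty)$. Shifts and mirror images of rigid words are rigid.

\begin{lemma}\label{l:rigid}
The set $X$ contains a rigid word.
\end{lemma}
{\sc Proof.} Let $u_0$ be a letter of $w$. Given $u_n\in L$, use Lemma~\ref{l:force} to choose a word $s_n$ which forces $u_n$, and then a word $t_n$ whose mirror image forces the mirror image of $s_nu_n$. Extending them if necessary, we take $s_n$ and $t_n$ non-empty. Put
\[u_{n+1}=s_nu_nt_n.\]
Since $L$ is closed under mirror image, $u_{n+1}\in L$. Moreover, in any word of $X$, each occurrence of $s_n$ is followed by $u_n$, and each occurrence of $t_n$ is preceded by $u_n$.

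The nested words $u_n$ grow in both directions and define a word $x\in X$. Suppose that $y\in X$ agrees with $x$ on a half-line. For all large $n$, this half-line contains the occurrence of $s_n$ or the occurrence of $t_n$ next to the central occurrence of $u_n$ in $x$. So $y$ has $u_n$ at the same place as $x$ for all large $n$, that is, $y=x$. \hfill $\Box$

\medskip
{\sc Proof of Theorem \ref{t:fac}.} For each $n$, some word of length $n$ in $L$ can be followed by two different letters. Indeed, otherwise any $n$ consecutive letters of $w$ would determine the next one, and $w$ would be ultimately periodic. So $X$ contains two words which agree on $[-n,-1]$ and differ at $0$. By compactness, it contains two words which agree on $(-\infty,-1]$ and differ at $0$. Let $y$ be one of them; it is not rigid. Let $x\in X$ be rigid, as in Lemma~\ref{l:rigid}.

For each $n$, recurrence gives positions $n\leq i<j$ such that
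\[w_{i+m}=x_m \quad\mbox{and}\quad w_{j+m}=y_m \qquad\mbox{for all } |m|\leq n.\]
Cut $w_i\cdots w_{j-1}$ into $P$ palindromes, some possibly empty. This gives positions
\[i=i_0\leq i_1\leq\cdots\leq i_P=j,\]
depending on $n$, such that each word $w_{i_h}\cdots w_{i_{h+1}-1}$ is a palindrome. By a diagonal argument, we can let $n$ tend to infinity along a subsequence on which
\begin{itemize}
\item for all $h$ and all $m\in\ints$, the letter $w_{i_h+m}$ is eventually equal to a fixed letter $x^{(h)}_m$;
\item each of the $P$ lengths $i_{h+1}-i_h$ either is constant or tends to infinity.
\end{itemize}
The words $x^{(0)},\ldots,x^{(P)}$ belong to $X$, and we have $x^{(0)}=x$ and $x^{(P)}=y$.

Suppose that $x^{(h)}$ is rigid, where $h<P$. If $i_{h+1}-i_h$ is constant, then $x^{(h+1)}$ is a shift of $x^{(h)}$. If it tends to infinity, then reading the palindrome from its two ends gives
\[x^{(h+1)}_{-1-m}=x^{(h)}_m \qquad\mbox{for all } m\geq 0.\]
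So $x^{(h+1)}$ agrees on $(-\infty,-1]$ with the mirror image of $x^{(h)}$. That mirror image is rigid, and hence equal to $x^{(h+1)}$. In both cases $x^{(h+1)}$ is rigid. After $P$ steps we find that $y$ is rigid, a contradiction. \hfill $\Box$

\section{The case of prefixes}\label{s:pref}

For $k$-power-free words, the result of \cite{fpz} provides prefixes, and not only factors, of large palindromic length. Such words are aperiodic, so this form of the result is contained in the next statement.

\begin{theorem}\label{t:pref}
Let $w$ be an aperiodic word over $A$. For every positive integer $P$, some prefix $u$ of $w$ satisfies $\pl{u}>P$.
\end{theorem}

The reduction to Theorem~\ref{t:fac} is Saarela's \cite[Lemma 6 and Theorem 7]{saarela}. It rests on the following inequality.

\begin{lemma}\label{l:saarela}
If $p$ is a palindrome, then $\pl{u}\leq\pl{pu}+1$ for every word $u$.
\end{lemma}
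{\sc Proof.} We first recall that if $q$ and $qr$ are palindromes, then $r$ is a product of two possibly empty palindromes. Indeed, let $r$ be non-empty. The word $qr=\tilde rq$ has period $|r|$, so its suffix $r$ and its prefix $\tilde r$ are conjugate: $r=r_1r_2$ and $\tilde r=r_2r_1$. As also $\tilde r=\tilde r_2\tilde r_1$, both $r_1$ and $r_2$ are palindromes.

We now use induction on $|p|$, the case of the empty word being trivial. Write $pu=q_1\cdots q_m$ with $m=\pl{pu}$ non-empty palindromes. If $q_1=pr$ for some $r$, then $u=rq_2\cdots q_m$ is a product of $m+1$ palindromes. Otherwise $p=q_1r_1r_2$, where $r_1$ and $r_2$ are palindromes shorter than $p$, and $r_1r_2u=q_2\cdots q_m$. Two applications of the induction hypothesis give $\pl{u}\leq(m-1)+2$. \hfill $\Box$

\medskip
{\sc Proof of Theorem \ref{t:pref}.} Suppose that all prefixes of $w$ have palindromic length at most $P$. Let $u$ be a factor of $w$, and let $vu$ be a prefix. Removing the palindromes of a shortest factorization of $v$ one at a time, we get $\pl{u}\leq\pl{vu}+\pl{v}\leq 2P$ from Lemma~\ref{l:saarela}. This contradicts Theorem~\ref{t:fac}. \hfill $\Box$

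\section{Discussion}\label{s:disc}

The proof of Theorem~\ref{t:fac} uses palindromes in two places only. Lemma~\ref{l:rec} needs the fact that long palindromic prefixes repeat and reverse the shorter ones, and the last step needs the fact that the end of a palindrome mirrors its beginning. Lemma~\ref{l:force} holds, with the same proof, for any recurrent word $w$ such that every infinite word built from factors of $w$ has a recurrent suffix. In dynamical terms, a rigid word is a point of the subshift $X$ which is asymptotic to no other point in either direction. For related notions of determinism, see \cite{hochman}.

Being based on compactness, our argument gives no explicit bound on the length of the first prefix whose palindromic length exceeds $P$. For $k$-power-free words, the counting in \cite{fpz} does give one. That counting also applies to factorizations of $k$-power-free words into privileged words. Our proof does not cover this variant, since the end of a privileged word need not mirror its beginning.

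\end{document}
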